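\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\cost}{cost}

\title{A lower bound for the cost of additive spanners in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small
\textsc{Abstract.---}
Let $\Gamma$ be a non-elementary hyperbolic group. We prove that there is $c>0$ such that every invariant random additive spanner of every Cayley graph of $\Gamma$ has cost at least $1+c$. The constant depends neither on the finite generating set nor on the additive error. This answers a question of I.~Benjamini. The bound extends to relatively hyperbolic groups and to spanners with sublinear error, and it is uniform over all finitely generated non-elementary subgroups.

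Keywords: cost, additive spanners, invariant percolation, hyperbolic groups.
}

\section{Introduction}

This article deals with the number of edges that an invariant random subgraph of a Cayley graph must keep in order to preserve large distances. For hyperbolic groups, we give a lower bound that is independent of the generating set.

We begin with the known results. Let $G$ be an infinite group with a finite symmetric generating set $S$, and let $H$ be a random connected spanning subgraph of $\Cay(G,S)$ whose law is invariant under left translations. The cost of $H$ is
\[
\cost(H)=\tfrac12\,\EE\deg_H(1)\geq1.
\]
If connectivity is the only requirement and arbitrary edges are allowed, the infimum is the cost of $G$, studied by D.~Gaboriau in \cite{Gab}. Hyperbolicity does not bound it away from~1. Infinite Kazhdan groups have cost~1 by T.~Hutchcroft and G.~Pete \cite{HP}, and so do the fundamental groups of closed hyperbolic 3-manifolds, by \cite{Gab} and virtual fibering \cite{Ago}.

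I.~Benjamini \cite{Ben} considers the same problem under a metric constraint. The graph $H$ is an \emph{additive spanner} if $d_H-d_S$ is bounded. Denote by $C(G,S)$ the infimum of the costs of invariant additive spanners, and put
\[
C_*(G)=\inf_S C(G,S).
\]
A gap for each $S$ does not by itself bound this infimum. In \cite[\S5]{Ben}, a gap valid for all $S$ is obtained for closed orientable hyperbolic 3-manifolds with first Betti number at least~4. The question is left open for a general non-elementary hyperbolic group. Our first result answers it.

\begin{theo}\label{th1}
Every non-elementary hyperbolic group $\Gamma$ satisfies $C_*(\Gamma)>1$.
\end{theo}

The proof needs much less than a bounded error. Call $H$ an \emph{asymptotic spanner} if, for every $g\in G$ of infinite order,
\begin{equation}\label{asym}
d_H(1,g^n)/d_S(1,g^n)\longrightarrow1\quad\text{in probability as }n\to\infty.
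\end{equation}
Call a subgroup of a relatively hyperbolic group \emph{non-elementary} if it is neither virtually cyclic nor conjugate into a peripheral subgroup. Theorem~\ref{th1} is a special case of the second result.

\begin{theo}\label{th2}
For every finitely generated relatively hyperbolic group $\Gamma$, there is $c(\Gamma)>0$ with the following property. If a finite symmetric set $S\subset\Gamma$ generates a non-elementary subgroup $G$, then every $G$-invariant asymptotic spanner $H$ of $\Cay(G,S)$ satisfies
\[
\cost(H)\geq1+c(\Gamma).
\]
\end{theo}

This covers all lattices in rank one simple Lie groups with finite centre. No hypothesis other than invariance is made on the law of $H$. As noted in \cite{Ben}, no constant works for all hyperbolic groups at once. For example, in $F_2\times\Z/n\Z$ one can keep a single random copy of the tree and a spanning path in each finite fibre, at cost $1+1/n$.

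The difficulty is that $\Cay(G,S)$ has neither a uniform hyperbolicity constant nor a uniform degree bound. A priori, the paths of $H$ could avoid any prescribed place and be routed through a very sparse set of edges. We therefore work in one fixed hyperbolic graph on which $\Gamma$ acts. For each $S$ we construct a word $g$ of bounded length whose axis passes from one translate of a periodic line to another, and does so almost as efficiently as $S$ permits. The spanner must make this passage at a positive proportion of all locations. Efficiency will imply that each passage contains an edge which determines its location up to bounded ambiguity.

The choice of a base point uses a weighted form of an inequality of E.~Breuillard and K.~Fujiwara \cite{BF}. The treatment of periodicity is a geometric version of the theorem of Fine and Wilf \cite{FW}. Arguments of this kind were used by T.~Delzant and M.~Steenbock \cite{DS} for the growth of product sets.

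Section~\ref{geo} recalls the geometry we need and proves a periodicity lemma. Section~\ref{test} constructs $g$. Section~\ref{cross} gives a general lower bound for the branching of an invariant subgraph, and Section~\ref{final} proves Theorem~\ref{th2}.

\section{Geometry of relatively hyperbolic groups}\label{geo}

\subsection{Projections, axes and elementary subgroups}

By \cite{Bow12}, $\Gamma$ acts on a connected $\delta$-hyperbolic graph $X$ with finite edge stabilisers and finitely many orbits of edges. This graph is \emph{fine}: each edge lies in finitely many circuits of any given length. Any two points of its boundary are joined by a geodesic. The action is \emph{acylindrical} \cite[Proposition~5.2]{Osi16}: for each $r$ there are $R$ and $N$ such that, if $d(x,y)\geq R$, at most $N$ elements move both $x$ and $y$ by at most $r$. If $\Gamma$ is hyperbolic, any fixed Cayley graph will do.

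We take $\delta$ to be a positive integer for which the four-point inequality holds. Constants, including those in $O(\cdot)$, depend only on $\Gamma$ and $X$ unless stated otherwise. We write $\tau(g)=\lim d(x,g^nx)/n$.

The following facts hold for a sufficiently large constant $\lambda$. The metric statements are standard \cite{CDP}. For the consequences of acylindricity, see \cite[Lemma~2.2]{Bow08} and \cite[Lemma~6.5]{DGO}.

\begin{fact}[broken geodesics]\label{chain}
If $(x_{i-1}|x_{i+1})_{x_i}\leq r$ and $d(x_i,x_{i+1})>2r+2\delta$ for all $i$, then
\[
d(x_0,x_n)\geq\sum_{i<n}\bigl(d(x_i,x_{i+1})-2r-2\delta\bigr).
\]
\end{fact}

A \emph{height function} for a bi-infinite geodesic $\gamma$ assigns to $x$ a number $\theta(x)$ within $O(1)$ of the parameter of a nearest point of $\gamma$.

\begin{fact}[projections]\label{proj}
One has $|\theta(x)-\theta(y)|\leq d(x,y)+\lambda$. If $|\theta(x)-\theta(y)|\geq\lambda$, then
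\[
d(x,y)=d(x,\gamma)+|\theta(x)-\theta(y)|+d(y,\gamma)+O(1),
\]
and $[x,y]$ passes within $O(1)$ of $\gamma(u)$ for every $u$ between $\theta(x)$ and $\theta(y)$.
\end{fact}

An element $g$ is \emph{loxodromic} if $\tau(g)>0$. Let $E(g)$ be the stabiliser of its pair of fixed points at infinity. An \emph{axis} of $g$, or of $E(g)$, is a geodesic joining these points.

\begin{fact}[axes]\label{axes}
Translation lengths of loxodromic elements are bounded below by a constant $\tau_{\min}>0$. On a suitably oriented axis,
\[
d\bigl(g^n\gamma(u),\gamma(u+n\tau(g))\bigr)=O(1)\qquad(n\in\Z).
\]
If $\tau(g)\geq\lambda$, then $d(x,gx)=\tau(g)+2d(x,\gamma)+O(1)$.

The group $E(g)$ is virtually cyclic and is its own normaliser. On its subgroup fixing both ends, signed translation length is a homomorphism with discrete image and kernel of order $O(1)$.
\end{fact}

Two distinct groups $E(g)$ and $E(g')$ share no loxodromic element, so their intersection has order $O(1)$. This gives the next statement.

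\begin{fact}\label{pair}
Only $O(1)$ elements of $\Gamma$ conjugate a given pair of distinct groups $E(g),E(g')$ to another given pair.
\end{fact}

A geodesic segment \emph{follows} $E(g)$ if it lies within $\lambda$ of every axis of $g$.

\begin{fact}\label{follow}
If both ends of a segment lie within $r$ of an axis of $g$, then the segment shortened by $r+\lambda$ at each end follows $E(g)$.
\end{fact}

\subsection{A periodicity lemma}

We first recall the classical bound on the overlap of two axes.

\begin{lem}\label{overlap}
There is a constant $\nu\geq1$ such that, if a segment of length at least $\nu(\tau(g)+\tau(h))$ follows both $E(g)$ and $E(h)$, then $E(g)=E(h)$.
\end{lem}

\begin{proof}
We may assume that $g$ and $h$ translate forwards along the segment. The commutator $g^{-i}h^{-1}g^ih$, $i\geq0$, moves by $O(1)$ every point lying at least $i\tau(g)+\tau(h)+O(1)$ before the end. Let $R,N$ be the acylindricity constants for this displacement. Since translation lengths are at least $\tau_{\min}$, for $\nu$ large this applies to two points at distance $R$ and to all $0\leq i\leq N$. Two of the commutators then coincide. Hence $h$ commutes with a nonzero power of $g$, and they have the same fixed points.
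\end{proof}

Put $\varepsilon=1/(10\nu)$. The next lemma says that a segment which can be shifted along a geodesic in many ways, in both directions, lies well inside a periodic stretch.

\begin{lem}\label{period}
For every $r$ there are $Q$ and $L_1$ with the following property. Let $\gamma$ be a bi-infinite geodesic and $I=[q,q+L]$, with $L\geq L_1$. Say that $h\in\Gamma$ shifts $I$ by $p$ if
\[
d(h\gamma(u),\gamma(u+p))\leq r\qquad\text{for all }u\in I.
\]
Suppose that $Q$ distinct elements shift $I$ by amounts in $[0,\varepsilon L]$, and $Q$ distinct elements shift it by amounts in $[-\varepsilon L,0]$. Then there is a loxodromic element $c$ with $\nu\tau(c)\leq L$ such that $\gamma$ follows $E(c)$ on
\[
[q-\nu\tau(c),\ q+L+\nu\tau(c)].
\]
\end{lem}

\begin{proof}
Choose $p_0$ large in terms of $r$. For $L_1$ large, acylindricity shows that only $O_r(1)$ elements shift $I$ by an amount $|p|\leq p_0$. Discard them.

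Let $h$ shift $I$ by $p\in(p_0,\varepsilon L]$. The points $h\gamma(q)$ and $h^2\gamma(q)$ lie within $r$ of $\gamma(q+p)$ and within $2r$ of $\gamma(q+2p)$ respectively. Fact~\ref{chain}, applied to the orbit of $\gamma(q)$, gives $\tau(h)=p+O_r(1)$. By Fact~\ref{axes}, $\gamma(I)$ lies within $O_r(1)$ of an axis of $h$. So does its image under $h$, and therefore so does $\gamma(I+p)$. Negative shifts are treated in the same way.

For $L_1$ large, all these elements have translation length at most $2\varepsilon L$, and $\gamma$ follows their groups $E(h)$ on the middle half of $I$. By Lemma~\ref{overlap}, these groups coincide. Let $c$ be an element of least positive translation length in the common group.

For $T\geq1$, only $O(T)$ loxodromic elements of $E(c)$ have translation length at most $T\tau(c)$. Also $\tau(c)\geq\tau_{\min}$. Hence, given any $B=B(r)$, a large enough $Q$ provides a shift of each sign with $|p|\geq\nu\tau(c)+B$. Fact~\ref{follow} gives the conclusion when $B$ is large enough.
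\end{proof}

\section{Base point and test element}\label{test}

Once a vertex $o\in X$ is chosen, we write $|g|=d(o,go)$ and $(g|h)=(go|ho)_o$. For $\omega=0$, the following lemma is the inequality of Breuillard and Fujiwara \cite{BF}. It holds for any action on a hyperbolic graph.

\begin{lem}\label{base}
Let $S$ be finite and symmetric, and let $\omega:S\to\mathbb R$ satisfy $\omega(s^{-1})=\omega(s)$. Put
\[
\ell_\omega=\max_{s,s'\in S}\tfrac12\bigl(\tau(ss')+\omega(s)+\omega(s')\bigr).
\]
There is a vertex $o$ such that $|s|+\omega(s)\leq\ell_\omega+C_0$ for all $s\in S$, where $C_0$ depends only on $\delta$.
\end{lem}

\begin{proof}
Choose $o$ minimising $F=\max_s(|s|+\omega(s))$, and put $R=10\delta$. Call $s$ active if $|s|+\omega(s)\geq F-2R$. Fact~\ref{chain} gives $\tau(s)\geq|s|-2(s|s^{-1})-2\delta$, and $\ell_\omega\geq\tau(s)+\omega(s)$. So we are done unless every active $s$ satisfies
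\[
|s|>10R,\qquad(s|s^{-1})>3R.
\]
Assume this. Let $s$ realise $F$, and let $o'\in[o,so]$ be at distance $R$ from $o$. By minimality, some $s'$ satisfies $d(o',s'o')+\omega(s')\geq F$. This $s'$ is active, and $d(o',s'o')\geq|s'|$.

Suppose that $(s|s')>2R$. Then $(s|s'^{-1})>R$ as well. Thus $o'$ is within $4\delta$ of the points at distance $R$ from $o$ on $[o,s'o]$ and on $s'^{-1}[o,s'o]$. This gives $d(o',s'o')\leq|s'|-2R+8\delta$, a contradiction.

Hence $(s|s')\leq2R$. By the four-point inequality, $(s^{-1}|s')$ and $(s'^{-1}|s)$ are at most $2R+\delta$. Fact~\ref{chain} yields $\tau(ss')\geq|s|+|s'|-O(1)$, so that $\ell_\omega\geq F-O(1)$.
\end{proof}

From now on, $S$ generates a non-elementary subgroup $G$, and
\[
\ell(S)=\tfrac12\max_{s,s'\in S}\tau(ss').
\]
The test element will have the form
\begin{equation}\label{defg}
g=t\,b^{\alpha}\,t'\,b^{\beta},\qquad b=a^k,\quad\alpha,\beta\in\{\pm1\},
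\end{equation}
where $a\in G$ is loxodromic, $E=E(a)$, $t\in S\setminus E$ and $t'\in S$. Let $j\in\{1,2\}$ be the number of terms of $(t,t')$ outside $E$. We construct $g$ separately for large and for bounded $\ell(S)$.

\begin{lem}\label{large}
There are constants $\ell_1$ and $C_1$ with the following property. If $\ell(S)\geq\ell_1$, there are a vertex $o$, numbers $L\geq\ell(S)$ and $\mu\in[0,L]$, and elements $a\in S^2$, $t$, $t'$ as above, such that $o$ is within $C_1$ of an axis of $a$ and
\begin{equation}\label{letters}
|s|\leq L\quad(s\in S),\qquad|s|\leq L-\mu\quad(s\in S\setminus E).
\end{equation}
Moreover, for each $k\geq1$, the signs in \eqref{defg} can be chosen so that
\begin{equation}\label{fast}
\tau(g)\geq2|b|-C_1,\qquad\tau(g)\geq(4k+2)L-j\mu-C_1k.
\end{equation}
\end{lem}

\begin{proof}
Choose $a\in S^2$ with $\tau(a)=2\ell(S)$. Since $G$ is non-elementary, $S\not\subset E$. Let $\mu\geq0$ be the largest number for which the weight $\omega=\mu\mathbf 1_{S\setminus E}$ satisfies $\ell_\omega=\ell(S)$. Lemma~\ref{base} gives \eqref{letters} with $L=\ell(S)+C_0$, and in particular $\mu\leq L$.

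By maximality of $\mu$, there are $t\in S\setminus E$ and $t'\in S$ with
\begin{equation}\label{tight}
\tau(tt')=2L-2C_0-j\mu.
\end{equation}
Comparison with \eqref{letters} shows that $|t|,|t'|\geq L-\mu-2C_0$, and that $(t^{-1}|t')$ and $(t'^{-1}|t)$ are at most $C_0$.

Since $|a|\leq\tau(a)+2C_0$, the vertex $o$ is within $O(1)$ of an axis of $a$. Thus $|b|=2kL-O(k)$, and $(b|b^{-1})\leq\kappa$ for a constant $\kappa\geq C_0$ independent of $k$.

\emph{Suppose that $L-\mu>2C_0+2\kappa+4\delta$.} Write $x\sim y$ when $(x|y)>\kappa+\delta$, so that $x\sim y\sim z$ implies $(x|z)>\kappa$. Each of $t^{-1},t'$ is therefore related to at most one of $b,b^{-1}$, and they are not both related to the same one. Hence some $\alpha$ satisfies $t^{-1}\not\sim b^\alpha$ and $t'\not\sim b^{-\alpha}$. Likewise, some $\beta$ satisfies $t'^{-1}\not\sim b^\beta$ and $t\not\sim b^{-\beta}$. Fact~\ref{chain} gives
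\[
\tau(g)\geq|t|+|t'|+2|b|-O(1),
\]
and \eqref{fast} follows from \eqref{tight}.

\emph{Suppose that $L-\mu\leq2C_0+2\kappa+4\delta$.} Then $|t|=O(1)$. We replace $t'$ by $t$, so that $j=2$. Both $(b|b^{-1})$ and $(tb|tb^{-1})$ are bounded by a constant $\kappa'$. Define $\sim$ using $\kappa'$. If $b^{-1}\not\sim tb$, take $\alpha=\beta=1$. Otherwise, if $b\not\sim tb^{-1}$, take $\alpha=\beta=-1$. In the remaining case $b\not\sim tb$ and $b^{-1}\not\sim tb^{-1}$, and we take $\alpha=-\beta=1$.

In all three cases $(b^{-\beta}|tb^\alpha)$ and $(b^{-\alpha}|tb^\beta)$ are $O(1)$. Fact~\ref{chain}, with steps $tb^\alpha$ and $tb^\beta$, gives $\tau(g)\geq2|b|-O(1)$. This implies \eqref{fast}, because $2L-j\mu=O(1)$.
\end{proof}

\begin{lem}\label{small}
For every $\ell_0$ there is $L\geq\lambda$ with the following property. If $\ell(S)\leq\ell_0$, there are a vertex $o$, a loxodromic $a\in G$ of $S$-length at most $L$, and $t\in S\setminus E$, such that $|s|\leq L$ for $s\in S\cup\{a\}$, the vertex $o$ is within $L$ of an axis of $a$, and
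\[
\tau\bigl((ta^k)^2\bigr)\geq2|a^k|-L\qquad(k\geq1).
\]
\end{lem}

\begin{proof}
The existence of a loxodromic element of bounded $S$-length is known (cf.\ \cite{Xie}), and we recall the argument. The set $T$ of elements of $S$-length at most $N$ has at least $N$ elements. Apply Lemma~\ref{base} to $T$, with $\omega=0$, in the cusped graph of \cite{GM}. If no element of $T^2$ is loxodromic there, then $T$ moves some vertex by $O(1)$. The action is proper, and is cocompact on the part of bounded depth. So for $N$ a large constant this vertex is deep in a horoball. Then $S$ preserves the horoball, contrary to our hypothesis on $G$. Thus $T^2$ contains a non-parabolic element $a$ of infinite order, and such an element is loxodromic on $X$ \cite{Osi06}.

In the rest of the proof, constants may depend on $\ell_0$. Lemma~\ref{base} gives $o\in X$ with $|s|=O(1)$ on $S$, and so $|a|=O(1)$. Fact~\ref{axes}, applied to a bounded power of $a$, places $o$ within $O(1)$ of an axis of $a$.

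Choose $t\in S\setminus E$. The segments $[o,a^{-k}o]$ and $[o,ta^ko]$ stay within $O(1)$ of axes of the distinct groups $E$ and $tEt^{-1}$. Lemma~\ref{overlap} gives $(a^{-k}|ta^k)=O(1)$. Fact~\ref{chain} then gives $\tau(ta^k)\geq|a^k|-O(1)$. It remains to take $L$ larger than all these constants.
\end{proof}

The axis of $g$ has the same shape in both cases. Put
\[
E_{-1}=E,\qquad E_0=tEt^{-1},\qquad E_{i+2}=gE_ig^{-1}.
\]
Then $E_{i-1}\neq E_i$ for all even $i$. For odd $i$, this holds exactly when $j=2$.

\begin{lem}\label{shape}
Let $g$ be as in \eqref{defg}, and let $L\geq\lambda$. Assume that $|t|,|t'|\leq L$, that $o$ is within $L$ of an axis of $a$, and that $\tau:=\tau(g)\geq2|b|-L$. Suppose that $|b|/L$ exceeds a suitable constant. Let $\gamma$ be an axis of $g$, oriented by $g$, with $\gamma(0)$ a nearest point to $o$. Then, for every $i$, $\gamma$ follows $E_i$ on
\[
\Bigl[\frac{i\tau}2+\frac\tau{20},\ \frac{(i+1)\tau}2-\frac\tau{20}\Bigr].
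\]
\end{lem}

\begin{proof}
The element $g$ moves each of the points $o$, $to$, $tb^\alpha o$, $tb^\alpha t'o$, $go$ by at most $2|b|+2L\leq\tau+3L$. So they lie within $O(L)$ of $\gamma$. Their successive distances are at most $L,|b|,L,|b|$, and their total height increment is $\tau+O(1)$. Their heights are therefore $0,0,\tau/2,\tau/2,\tau$, up to $O(L)$.

The second and third points are within $O(L)$ of an axis of $E_0$. The fourth and fifth are within $O(L)$ of an axis of $E_1$. Translate by powers of $g$ and apply Fact~\ref{follow}.
\end{proof}

\section{Bounding the branching by means of crossings}\label{cross}

The subgraphs in this section need not be spanners. The data are the following:
\begin{itemize}
\item a vertex $o$ and a number $L\geq\lambda$ with $|s|\leq L$ for $s\in S$;
\item two distinct conjugates $E_-,E_+$ of a group $E(a)$ with $\tau(a)\leq2L$;
\item numbers $\rho,\Lambda\geq1$, and a bi-infinite geodesic $\gamma$ which follows $E_-$ on $[-\rho L,-\rho L/2]$ and $E_+$ on $[\rho L/2,\rho L]$.
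\end{itemize}
The height of $x\in G$ means a height of $xo$. A \emph{crossing} is a simple path in $\Cay(G,S)$, with at most $\Lambda\rho$ edges, from height at most $-\rho L$ to height at least $\rho L$.

Let $K$ be a $G$-invariant random subgraph of $\Cay(G,S)$. A \emph{selection} is a measurable rule that assigns to $K$ either nothing or a crossing $\Pi(K)\subset K$. A \emph{marking} chooses in addition, measurably, an edge $e(K)$ of $\Pi(K)$. For $f\in G$, put
\[
\Pi_f=f\,\Pi(f^{-1}K),\qquad e_f=f\,e(f^{-1}K)
\]
whenever these are defined. The marking has \emph{multiplicity at most $W$} if each edge equals $e_f$ for at most $W$ elements $f$. Finally, set
\[
\sigma(K)=\EE\bigl[\deg_K(1)\,\mathbf 1_{\deg_K(1)\neq2}\bigr].
\]
We use the mass transport principle \cite{BLPS}: for a nonnegative equivariant transport on $G$, the expected masses sent and received by $1$ are equal.

\begin{lem}\label{count}
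For every $\Lambda$ there is $\rho_0(\Lambda)$ with the following property. Suppose that $\rho\geq\rho_0(\Lambda)$, that a selection is defined with probability at least $1/2$, and that it has a marking of multiplicity at most $W$. Then
\[
\sigma(K)\geq\frac1{4W\Lambda\rho}.
\]
\end{lem}

\begin{proof}
Call $\Pi_f$ unbranched if all its vertices have degree~2 in $K$. We first show that a vertex $v$ lies on at most $O(\Lambda^4)$ unbranched paths $\Pi_f$, counted by their index $f$.

These paths lie in the ball of radius $\Lambda\rho$ about $v$ in the subgraph induced by the vertices of degree~2. This ball is a path or a cycle, so it has a $\rho/100$-dense set of $O(\Lambda)$ vertices. Approximate the ends of $\Pi_f$ by two vertices $x,y$ of this set. There are $O(\Lambda^2)$ possible pairs, and for each we fix a geodesic $[xo,yo]$. Its length is at most $2\Lambda\rho L$.

By Facts~\ref{proj} and~\ref{follow}, for $\rho$ large this geodesic follows each of $fE_-f^{-1}$ and $fE_+f^{-1}$ on a segment of length $\rho L/3$. By Lemma~\ref{overlap}, two such segments belonging to distinct conjugates of $E(a)$ overlap in length less than $4\nu L\leq\rho L/6$. Hence only $O(\Lambda)$ conjugates can occur for given $x,y$. Fact~\ref{pair} now proves the claim.

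For $\rho$ large, a crossing has at least $\rho$ vertices. Let $f$ send unit mass to each vertex of $\Pi_f$ when this path is unbranched. Mass transport gives
\[
\PP(\Pi_1\text{ is defined and unbranched})\leq O(\Lambda^4)/\rho\leq1/4,
\]
provided $\rho_0(\Lambda)$ is large enough.

Thus, with probability at least $1/4$, the path $\Pi_1$ is defined and contains a vertex of degree other than~2. Whenever $\Pi_f$ contains such a vertex, let $f$ send unit mass to the one closest to $e_f$ along $\Pi_f$, taking the earlier one in case of a tie. If $v$ receives this mass, then $e_f$ is reached from $v$ in at most $\Lambda\rho$ steps through vertices of degree~2. So $v$ receives at most $W\Lambda\rho\deg_K(v)$, and mass transport gives $1/4\leq W\Lambda\rho\,\sigma(K)$.
\end{proof}

To pass from $\sigma$ to the cost, we remove leaves. Let $H$ be an invariant connected spanning subgraph. Put $H_0=H$, and obtain $H_{R+1}$ from $H_R$ by deleting all vertices of degree~1. A simple path of $H$, with $R$ vertices removed at each end, lies in $H_R$.

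\begin{lem}\label{prune}
One has $\limsup_{R\to\infty}\sigma(H_R)\leq6(\cost(H)-1)$.
\end{lem}

\begin{proof}
Each $H_R$ is infinite and connected, so no two of its leaves are adjacent. Each deleted vertex therefore takes exactly one edge with it. Mass transport gives
\[
\EE\bigl[(\deg_{H_R}(1)-2)\mathbf 1_{1\in H_R}\bigr]=2(\cost(H)-1).
\]
Let $p_R$ be the probability that $1$ is a leaf of $H_R$. Since $d\leq3(d-2)$ for $d\geq3$, we get $\sigma(H_R)\leq6(\cost(H)-1)+4p_R$. The events defining the $p_R$ are disjoint, so $p_R\to0$.
\end{proof}

\section{Cost of spanners}\label{final}

We now prove Theorem~\ref{th2}, and with it Theorem~\ref{th1}. Let $H$ be an invariant asymptotic spanner. By Lemmas~\ref{count} and~\ref{prune}, it suffices to find a selection and a marking in every $H_R$, with $\Lambda$, $\rho$ and $W$ bounded in terms of $\Gamma$.

\subsection{Construction of crossings}\label{blocks}

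Let $g$ be a test element from Lemma~\ref{large} or~\ref{small}, written as a word of $m$ letters of $S$. We will choose $k$ and $\Lambda$ so that Lemma~\ref{shape} applies and, with $\tau=\tau(g)$ and $\rho=\tau/(5L)$,
\begin{equation}\label{param}
\tau\geq1000\nu L,\qquad\rho\geq\rho_0(\Lambda),\qquad20m\leq\Lambda\rho.
\end{equation}
We then have the data of Section~\ref{cross}, with $E_-=E_{-1}$ and $E_+=E_0$. By Fact~\ref{axes}, we can choose the height function on $G$ so that $\theta(1)=0$ and $\theta(gx)=\theta(x)+\tau$. Along an edge it changes by at most $2L$.

By \eqref{asym}, with probability tending to~1, a shortest path of $H$ from $1$ to $g^n$ has length
\begin{equation}\label{length}
N\leq(m+1/L)\,n.
\end{equation}
Consider such a path. For $1\leq i\leq2n-1$, its $i$-th \emph{block} runs from the first vertex of height at least $(2i-1)\tau/4$ to the first vertex of height at least $(2i+1)\tau/4$. We \emph{normalise} a block with even $i$ by translating it by $g^{-i/2}$. At most $n/10$ blocks have more than $20m$ edges. All the other even blocks are crossings once normalised.

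Let $\mathcal P$ be a property of normalised blocks. Suppose that, on every simple path from $1$ to $g^n$ satisfying \eqref{length}, at most $n/10+1$ even blocks fail to have $\mathcal P$. Then, for fixed $R$, at least $4n/5-O_R(1)$ even blocks lie in $H_R$ and normalise to crossings with $\mathcal P$. Take expectations, use the invariance of $H_R$, and let $n\to\infty$. We obtain
\begin{equation}\label{select}
\PP(H_R\text{ contains a crossing with }\mathcal P)\geq4/5.
\end{equation}
Taking the first such crossing in a fixed enumeration defines a selection. It remains to choose $\mathcal P$ and a marking.

\subsection{Generating sets of large displacement}

Take $g$ from Lemma~\ref{large}, so that $m=4k+2$, and put $\Lambda=200$. If $L\geq C_1k$, then \eqref{fast} gives $(m-3)L\leq\tau\leq mL$. We can therefore fix a constant $k$ for which Lemma~\ref{shape} and \eqref{param} hold as soon as $L$ is large. Then $\rho\leq m/5$ is bounded.

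In this subsection we assume $\ell(S)\geq\ell_0$, where $\ell_0$ is a constant large enough for all the lower bounds on $L$ that we use. None of these bounds depends on $\ell_0$. By \eqref{fast} and \eqref{length},
\begin{equation}\label{budget}
NL-n\tau\leq n(j\mu+C_1k+1).
\end{equation}
Put $\mu_0=10(C_1k+1)$.

\medskip
\emph{First case: $\mu\geq\mu_0$.} Call an edge \emph{transverse} if its label is not in $E$, and let $J$ be the number of transverse edges on the path. By \eqref{letters}, $n\tau\leq|g^n|\leq NL-J\mu$. Hence \eqref{budget} gives
\begin{equation}\label{few}
J\leq jn+n/10.
\end{equation}

Consider a block whose index $i$ satisfies $E_{i-1}\neq E_i$. We claim that it contains a transverse edge, and that if it contains exactly one, say $(x,x')$, then
\begin{equation}\label{ident}
xEx^{-1}=E_{i-1},\qquad x'Ex'^{-1}=E_i.
\end{equation}

Measure heights from $i\tau/2$, and put
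\[
I_1=[-\tau/5,-3\tau/20],\qquad I_2=[-\tau/10,-\tau/20].
\]
By Lemmas~\ref{shape} and~\ref{overlap}, the only conjugate of $E$ that $\gamma$ follows on $I_1$, or on $I_2$, is $E_{i-1}$. The only one that it follows on $-I_1$, or on $-I_2$, is $E_i$.

A subpath without transverse edges stays in a coset $yE$, and its image in $X$ stays within $O(1)$ of an axis of $yEy^{-1}$. By Facts~\ref{proj} and~\ref{follow}, $\gamma$ follows $yEy^{-1}$ between the heights of the two ends of the subpath, up to $O(1)$ at each end. That interval cannot contain both $I_2$ and $-I_2$. So the block has a transverse edge. If there is only one, its initial vertex has height in $[-\tau/8,\tau/8]$. The subpath before it then accounts for $I_1$, and the subpath after it for $-I_1$. This proves the claim.

There are at least $jn-1$ blocks with $E_{i-1}\neq E_i$. By \eqref{few}, at most $n/10+1$ of them have more than one transverse edge. We take for $\mathcal P$ the property of having exactly one transverse edge, satisfying \eqref{ident} with $i=0$, and we mark that edge. Then $e_f$ determines the unordered pair $\{fE_-f^{-1},fE_+f^{-1}\}$. By Fact~\ref{pair}, the multiplicity is $O(1)$.

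\medskip
\emph{Second case: $\mu<\mu_0$.} Define the deficit of a subpath $x_0,\dots,x_l$ to be $lL-\theta(x_l)+\theta(x_0)$. Deficits are additive and at least $-\lambda$. By \eqref{budget}, the whole path has deficit $O(n)$. So there is a constant $r_0$ such that at most $n/10$ blocks have deficit greater than $r_0$.

Consider a normalised block $x_0,\dots,x_l$ of deficit at most $r_0$. Call $p=\theta(x_0)$ its \emph{phase}. Thus
\begin{equation}\label{phase}
p\in[-\tau/4,-\tau/4+2L],\qquad p+lL\geq\rho L.
\end{equation}
Every subpath of the block has deficit $O(1)$, so $\theta(x_i)=p+iL+O(1)$. For $L$ large, Fact~\ref{proj} applied to each edge shows that its ends lie within $O(1)$ of $\gamma$. Hence, for a constant $r_1$,
\begin{equation}\label{sync}
d\bigl(x_io,\gamma(p+iL)\bigr)\leq r_1\qquad(0\leq i\leq l).
\end{equation}
We take for $\mathcal P$ the conjunction of \eqref{phase} and \eqref{sync}. Denote by $p_f$ the phase of $f^{-1}\Pi_f$.

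Partition the interval of phases into $O(1)$ intervals $U$ of length at most $\varepsilon L$. For an oriented edge $e$, an index $0\leq i<\Lambda\rho$ and one of these intervals $U$, consider the class
\[
\mathcal F(e,i,U)=\{f:\ \text{step $i$ of $\Pi_f$ is $e$, and }p_f\in U\}.
\]
Say that $f$ is \emph{inner at step $i$} if its class contains at least $Q$ elements $f'$ with $p_{f'}\geq p_f$, and at least $Q$ with $p_{f'}\leq p_f$. Here $Q$ is a constant chosen below. Each class has at most $2Q$ elements that are not inner.

Fix $f$, and put $q_i=p_f+iL$. If $f'$ belongs to its class at step $i$, then by \eqref{sync} the segments $f\gamma[q_i,q_{i+1}]$ and $f'\gamma[p_{f'}+iL,p_{f'}+(i+1)L]$ have corresponding ends within $2r_1$. They are therefore at bounded distance throughout. This means that, for a constant $r$,
\[
d\bigl(f'^{-1}f\gamma(u),\gamma(u+p_{f'}-p_f)\bigr)\leq r\qquad(u\in[q_i,q_{i+1}]).
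\]
Take $Q$ and $L_1$ from Lemma~\ref{period} for this $r$, and require $L\geq L_1$. If $f$ is inner at step $i$, the lemma gives a loxodromic $c_i$ with $\nu\tau(c_i)\leq L$ such that $\gamma$ follows $E(c_i)$ on
\[
[q_i-\nu\tau(c_i),\ q_{i+1}+\nu\tau(c_i)].
\]

Suppose that $f$ is inner at every step. Two consecutive intervals above overlap in length at least $\nu(\tau(c_i)+\tau(c_{i+1}))$. By Lemma~\ref{overlap}, all the groups $E(c_i)$ coincide. By \eqref{phase}, $\gamma$ follows this group on the whole of $[-\rho L,\rho L]$. Another application of Lemma~\ref{overlap} identifies it with both $E_-$ and $E_+$, which is impossible.

We can therefore mark the first step of $\Pi_f$ at which $f$ is not inner. This rule is measurable and equivariant. Each edge belongs to $O(1)$ triples $(e,i,U)$, so the multiplicity is $O(1)$.

\subsection{Generating sets of bounded displacement}

Suppose finally that $\ell(S)\leq\ell_0$, with the constant $\ell_0$ fixed above. Take $g=(ta^k)^2$ from Lemma~\ref{small}. Now $L$ is a constant, and
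\[
m\leq2(kL+1),\qquad2k\tau_{\min}-L\leq\tau\leq2(k+1)L.
\]
We can thus choose first $\Lambda$ and then $k$, both constants, so that Lemma~\ref{shape} and \eqref{param} hold. Again $\rho$ is bounded. This time $\mathcal P$ imposes no condition.

Fix a geodesic $[o,so]$ for each $s\in S$. Replacing each step of a crossing $x_0,\dots,x_l$ by the corresponding translate gives an edge path $w$ in $X$, of length $O(1)$. Let $w'$ be the path that goes along a geodesic from $x_0o$ to a nearest point of $\gamma$, then along $\gamma$ to a point nearest to $x_lo$, and then along a geodesic to $x_lo$. Its first and last parts meet $\gamma$ only at their ends. They are disjoint from each other, since a common point would have two nearest points on $\gamma$ far apart. Thus $w'$ is simple. It has length $O(1)$ by Fact~\ref{proj}, and it contains the edge $\eta=\gamma[0,1]$.

If $\eta$ is not an edge of $w$, the mod~2 cycle $w+w'$ contains a circuit through $\eta$. This circuit has length $O(1)$, and it contains an edge of $w$ because $w'$ is simple. In either case, $w$ has an edge $\eta'$ which equals $\eta$ or lies with it on a circuit of bounded length. Mark the first step of the crossing whose geodesic contains such an edge.

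A given marked edge $e_f$ leaves $O(1)$ possibilities for $f\eta'$. Since $X$ is fine and has finitely many orbits of edges, this leaves $O(1)$ possibilities for $f\eta$. Edge stabilisers have bounded order, so the multiplicity is $O(1)$.

\medskip
In all three cases, \eqref{select} and Lemma~\ref{count} give $\sigma(H_R)\geq1/(4W\Lambda\rho)$ for every $R$, where $W$, $\Lambda$ and $\rho$ are bounded independently of $S$ and $H$. Lemma~\ref{prune} yields
\[
\cost(H)\geq1+\frac1{24\,W\Lambda\rho},
\]
which proves Theorem~\ref{th2}. \qed

\end{document}
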